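\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{tool}[lemma]{Theorem}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cost}{cost}

\title{The completion numbers of random digraphs:\\ formulas and polynomial expected time at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a digraph $D$, write $\mu(D)$ and $\hat\mu(D)$ for the least numbers of new arcs that make $D$ Hamiltonian and pancyclic, respectively. We study both parameters for $D\sim D(n,p)$.

Computing $\mu$ is NP-hard. Our main result is an algorithm that returns a minimum completing set on every input, and whose expected running time on $D(n,p)$ is bounded by one polynomial for all $p$. A recent subexponential algorithm for Hamiltonicity is used on an event of exponentially small probability.

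We also show that, for all $p$, the number $\mu(D)$ exceeds the natural matching lower bound by $O(1)$ in expectation, and that the two agree with high probability when $np\to\infty$. This gives an explicit asymptotic formula for $\mu(D)$ everywhere below the Hamiltonicity window.

Finally, if $np$ is bounded away from zero, then $\hat\mu(D)=\mu(D)$ with high probability. The last two results answer two questions of Alon and Anastos.
\end{abstract}

\section{Introduction}

Few properties of random graphs and digraphs have been studied as closely as Hamiltonicity. The subject has always had an algorithmic side, because the problem is NP-complete and yet random inputs tend to be easy.

In the random digraph $D(n,p)$, each of the $n(n-1)$ possible arcs on $[n]$ is present independently with probability $p$. Frieze \cite{Fr88} proved that, for $D\sim D(n,p)$,
\[
\lim_{n\to\infty}\pr(D\text{ is Hamiltonian})=
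\begin{cases}
0&\text{if }np-\log n\to-\infty;\\
e^{-2e^{-c}}&\text{if }np-\log n\to c;\\
1&\text{if }np-\log n\to\infty.
\end{cases}
\]
Below this threshold, the question becomes how many arcs are missing.

\begin{defin}
The \emph{completion number} $\mu(D)$ of a digraph $D$ on $n\ge2$ vertices is the least size of an arc set $F$ such that $D\cup F$ is Hamiltonian. The number $\hat\mu(D)$ is defined in the same way, with $D\cup F$ required to be \emph{pancyclic}, that is, to contain a directed cycle of each length $2,\dots,n$.
\end{defin}

Unless $D$ is Hamiltonian, $\mu(D)$ is the least number of vertex-disjoint directed paths covering $D$. Computing it is the same as finding the optimal cost in the asymmetric travelling salesman problem with costs $1$ and $2$.

Alon and Anastos \cite{AA} studied the undirected parameters in $G(n,p)$ for $np\ge20$. They found the asymptotics of $\mu$ as an infinite series, proved that $\hat\mu=\mu$ with high probability,\footnote{That is, with probability tending to $1$ as $n\to\infty$. Logarithms are natural.} and gave a polynomial time algorithm that is correct with high probability. They asked whether $\mu(D(n,p))=(1+o(1))f(np)n$ for some function $f$ in some range of $p$, and whether $\hat\mu=\mu$ in $D(n,p)$.

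Our first theorem answers the first question. Let $\nu(D)$ be the largest size of a set of arcs with distinct tails and distinct heads, and put $\df(D)=n-\nu(D)$. This number is found by bipartite matching, and $\mu(D)\ge\df(D)$. For $d\ge0$, let $t$ be the smallest root of $t=\exp(-de^{-dt})$ in $[0,1]$, and define
\[
f(d)=t+e^{-dt}+dte^{-dt}-1 .
\]

\begin{thm}\label{thm:formula}
Let $D\sim D(n,p)$.
\begin{enumerate}[label=(\roman*)]
\item $\E(\mu(D)-\df(D))$ is bounded by an absolute constant.
\item If $np\to\infty$, then $\mu(D)=\df(D)$ with high probability.
\item If $\log n-np\to\infty$, then $\mu(D)=(1+o(1))f(np)\,n$ with high probability.
\end{enumerate}
\end{thm}

The second theorem answers the second question.

\begin{thm}\label{thm:pan}
If $np$ is bounded away from zero and $D\sim D(n,p)$, then $\hat\mu(D)=\mu(D)$ with high probability.
\end{thm}

Our main result concerns algorithms that are never wrong and are fast on average. Such an algorithm has to pay for each hard input by its improbability. For deciding Hamiltonicity of $G(n,p)$, polynomial expected time was achieved at successively lower densities by Gurevich and Shelah \cite{GS}, Thomason \cite{Th}, Alon and Krivelevich \cite{AK} and Anastos \cite{An}. Frieze \cite{FrBib} asks whether it is possible at every density. Very recently, polynomial expected time was obtained for the asymmetric travelling salesman problem with uniform costs \cite{ATSP}. We treat the optimization version of directed Hamiltonicity at every density.

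\begin{thm}\label{thm:alg}
There is a randomized algorithm that, given a digraph $D$ on $n\ge2$ vertices and $p\in[0,1]$, always returns a set $F$ of $\mu(D)$ arcs such that $D\cup F$ is Hamiltonian. If $D\sim D(n,p)$, its expected running time is at most $n^C$, where $C$ is an absolute constant.
\end{thm}

The difference from the decision problem is greatest when $np$ is bounded. There, outside an exponentially unlikely event, a vertex of out-degree zero settles Hamiltonicity. In contrast, $\mu(D)$ is linear in $n$ and has to be found and certified exactly. The strong core method of \cite{AF,AA} is available only when $np$ is large.

Theorem \ref{thm:alg} follows by combining the next theorem with the subexponential Hamiltonicity algorithm in the December 2026 preprint of Koana, Kumabe and Nederlof \cite{KKN}. Nothing else in the paper depends on that preprint.

\begin{thm}\label{thm:errorless}
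There are absolute constants $C,c>0$ and a randomized algorithm that, given $D$ and $p$, either returns a set $F$ as in Theorem \ref{thm:alg} or aborts. If $D\sim D(n,p)$, its expected running time is at most $n^C$ and it aborts with probability at most $Ce^{-cn}$.
\end{thm}

For bounded $np$, we repeatedly solve the matching relaxation and forbid the cycles it produces. As in Karp's analysis of patching \cite{Karp}, the matching problem does not see which head is identified with which tail. We show that this symmetry controls the entire adaptive sequence of relaxations, so that the set of vertices on which cycles must be forbidden has an exponential tail. For large $np$, we solve the problem outside a strong core by enumeration, and certify spectrally that every solution extends through the core. Spectral certificates were used for expected time algorithms by Krivelevich and Vu \cite{KV}.

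\paragraph{Paper structure} Section \ref{sec:prelim} collects notation and known results. Section \ref{sec:uniform} proves a deterministic condition for Hamiltonicity. Sections \ref{sec:sparse} and \ref{sec:dense} identify $\mu(D)$ for bounded and for large $np$. The theorems are deduced in Sections \ref{sec:proof1} and \ref{sec:proof2}. Two probability estimates are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

We write $d=np$ and $(x)_\ell=x(x-1)\cdots(x-\ell+1)$. Paths and cycles in digraphs are directed. For vertex sets $S,T$, which may intersect, $e(S,T)$ counts the arcs from $S$ to $T$. In an undirected graph, $N(S)$ is the set of all vertices with a neighbour in $S$. A \emph{linear forest} is a set of arcs forming disjoint paths, and each vertex it misses is regarded as a trivial path. Arithmetic with $p$ and tossing a $p$-biased coin count as elementary operations.

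We use the following description of the input. Add each loop to $D$ with probability $p$, which does not change $\mu$ or $\hat\mu$. Take $n$ \emph{heads} and a uniformly random bijection $\sigma$ from the heads to the set $[n]$ of \emph{tails}. The vertex $v$ has two \emph{copies}, the tail $v^+=v$ and the head $v^-=\sigma^{-1}(v)$. Let $B$ be the bipartite graph with an edge $u^+v^-$ for every arc $uv$. The algorithm can carry out these steps itself.

If $D\sim D(n,p)$, then $B$ contains each of its $n^2$ possible edges independently with probability $p$, and \emph{$B$ is independent of $\sigma$}. Put $\df(B)=n-\nu(B)$, where $\nu(B)$ is the matching number. For the original loopless digraph, $\df(B)\le\df(D)\le\mu(D)$.

We identify edges of $B$ with arcs, so a matching is a disjoint union of paths and cycles. If a matching with $r<n$ edges is determined by $B$, then, given $B$, its expected number of cycles is
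\begin{equation}\label{eq:cycles}
\sum_{\ell=1}^r\frac{(r)_\ell}{\ell\,(n)_\ell}\le\log\frac1{1-r/n}.
\end{equation}

\subsection*{Auxiliary results}

Besides Chernoff's bounds, Hall's theorem and the Lov\'asz local lemma, we use four known results.

\begin{tool}[{\cite[Theorem 1.2]{KKN}}]\label{thm:KKN}
A deterministic algorithm decides whether an $n$-vertex digraph is Hamiltonian in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$.
\end{tool}

The next statement is the Karp--Sipser formula \cite{KS}. It applies to $B$ because the limiting matching ratio depends only on the local limit \cite{BLS}.

\begin{tool}\label{thm:KS}
For fixed $d$, $\df(B)/n\to f(d)$ in probability.
\end{tool}

\begin{lemma}[{\cite[Lemma 3.3]{BL}}]\label{lem:BL}
Let $A$ be a real symmetric matrix with zero diagonal whose rows have $\ell_1$-norm at most $\Delta$, and let $0<a\le\Delta$. If $|u^TAv|\le a\|u\|\|v\|$ for all $0/1$ vectors $u,v$ with disjoint supports, then $\|A\|=O(a(1+\log(\Delta/a)))$.
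\end{lemma}

\begin{lemma}[see \cite{KLS}]\label{lem:path}
If $np\to\infty$, then with high probability $D(n,p)$ contains a path on at least $0.9n$ vertices.
\end{lemma}

\section{Uniform digraphs and their Hamiltonicity}\label{sec:uniform}

\begin{defin}
A digraph $H$ on $n$ vertices, with loops allowed, is \emph{$(k,\alpha,\varepsilon)$-uniform} if all its in-degrees and out-degrees lie in $[\alpha k,k/\alpha]$, and
\[
\bigl|e(S,T)-k|S||T|/n\bigr|\le\varepsilon k(|S|+|T|)\qquad\text{for all }S,T\subseteq V(H).
\]
\end{defin}

\begin{tool}\label{thm:ham}
For every $\alpha\in(0,1)$ there are $\varepsilon>0$ and $k_0$ such that every $(k,\alpha,\varepsilon)$-uniform digraph with $k\ge k_0$ is Hamiltonian.
\end{tool}

The undirected counterpart follows from the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}. Like them, we reserve a structure that closes a system of paths into a cycle. Ours accepts linearly many paths and reduces their number geometrically. It is embedded by the method of Friedman and Pippenger \cite{FP}, with the removal of leaves as in \cite{DKN}. The use of sparse bipartite templates is in the spirit of Montgomery \cite{Mo}. We begin with three lemmas.

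\begin{lemma}\label{lem:split}
Fix $\alpha>0$ and positive $q_1,\dots,q_t$ with sum at most $1$. Let $H$ be $(k,\alpha,\varepsilon)$-uniform, with $\varepsilon$ and $1/k$ small enough. Then there are disjoint sets $C_i$ with $|C_i|=(1\pm0.2)q_in$ such that every vertex has at least a $0.9q_i$ fraction of its out-neighbours, and of its in-neighbours, in $C_i$.
\end{lemma}

\begin{proof}
Place the vertices independently, choosing $C_i$ with probability $q_i$. A given degree into $C_i$ deviates from its mean by more than a tenth with probability $e^{-\Omega(k)}$, and this event depends on $O(k^2)$ others. By the local lemma, we can avoid all these events. Then $e(V,C_i)=(1\pm0.1)q_ie(V,V)$, and uniformity gives the sizes.
\end{proof}

A bipartite graph is \emph{$s$-joined} if any two $s$-sets on opposite sides span an edge. A set is \emph{Hall} if it has at least as many neighbours as elements.

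\begin{lemma}\label{lem:layers}
Let a bipartite graph have sides partitioned as $X_0\cup\dots\cup X_R$ and $Z_1\cup\dots\cup Z_{R+1}$. Suppose that $|X_i|=|Z_i|$ for $1\le i\le R$, that these sizes sum to $N$, and that $|X_0|=|Z_{R+1}|=m$. Suppose also that
\begin{enumerate}[label=(\alph*)]
\item every set of at most $(R+1)s$ vertices on one side is Hall;
\item the graph between $X_i$ and $Z_j$ is $s$-joined whenever $i<j$ and $(i,j)\ne(0,R+1)$;
\item $|X_i|+2(R+1)s\le m$ for $1\le i\le R$, and $m+2(R+1)s\le N$.
\end{enumerate}
Then the graph has a perfect matching.
\end{lemma}

\begin{proof}
Otherwise there are sets $S,T$ on the two sides, with no edge between them and $|S|+|T|>N+m$. Neither is Hall. By (a), the sets $\mathcal A=\{i:|S\cap X_i|\ge s\}$ and $\mathcal B=\{j:|T\cap Z_j|\ge s\}$ are non-empty. By (b), either $\mathcal A=\{0\}$ and $\mathcal B=\{R+1\}$, or $1\le\max\mathcal B\le\min\mathcal A\le R$. Accordingly, $|S|+|T|-2(R+1)s$ is at most $2m$ or at most $N+\max_{i\ge1}|X_i|$. Both contradict (c).
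\end{proof}

\begin{lemma}\label{lem:clean}
Let a bipartite graph with sides $A_1,A_2$ be $s$-joined, and let $4s\le a_i\le|A_i|-s$. Then it has an induced subgraph with sides of sizes $a_1,a_2$ in which every set of at most $3s$ vertices on one side is Hall.
\end{lemma}

\begin{proof}
Repeatedly delete a set of at most $s$ vertices on one side that is not Hall in the current graph. If the vertices deleted from one side ever number at least $s$, then at the first such time they have fewer than $3s$ neighbours in the original graph. This contradicts joinedness. So each side loses fewer than $s$ vertices, and all remaining sets of size at most $s$ are Hall.

We now delete single vertices, keeping this property. Suppose that the current side $A_1$ is too large. Call $S\subseteq A_2$ tight if $|N(S)|=|S|\le s$. For tight $S,S'$, submodularity gives $|N(S\cup S')|\le|S\cup S'|\le2s$. Joinedness then gives $|S\cup S'|<s$, so $S\cup S'$ is tight. Thus the union of all tight sets has at most $s$ neighbours, and any other vertex of $A_1$ can be deleted. The side $A_2$ is treated likewise. At the end, sets of size between $s$ and $3s$ are Hall by joinedness.
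\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
Choose a small absolute constant $\rho$, then $\lambda$ small in terms of $\rho$ and $\alpha$, and then $\varepsilon$ and $1/k_0$ smaller still. Note that $n\ge\alpha k$ is large. Constants in $O(\cdot)$ are absolute in this proof.

Lemma \ref{lem:split} with proportions $1/2,\rho,\rho$ gives sets $V_1,O_0,I_0$. Enlarge one of the last two, using vertices outside all three, so that $|O_0|=|I_0|=(1\pm0.2)\rho n$. Vertices outside $V_1\cup O_0\cup I_0$ that have not yet been used are called \emph{spare}. Uniformity has two consequences.
\begin{enumerate}[label=(P\arabic*)]
\item If $|S|,|T|\ge\lambda n$, then $e(S,T)$ is within a factor $2$ of $k|S||T|/n$.
\item If $|S|\le\sqrt\lambda\,n$, then $S$ has at least $8|S|$ out-neighbours and at least $8|S|$ in-neighbours in each of $V_1,O_0,I_0$.
\end{enumerate}
Indeed, a failure of (P2) would give $0.9\rho\alpha k|S|\le(8\sqrt\lambda+9\varepsilon)k|S|$.

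\medskip\noindent\emph{Step 1: growing trees.}
For a set $S$ of copies $v^\pm$, let $\Gamma(S)$ consist of the out-neighbours in $V_1$ of the $v$ with $v^+\in S$, and the in-neighbours in $V_1$ of the $v$ with $v^-\in S$. We maintain a set $W\subseteq V_1$ of used vertices. Each $w\in W$ is the \emph{child} of one copy $x$ with $w\in\Gamma(\{x\})$. We keep the invariant
\[
g(S):=|\Gamma(S)\setminus W|-4|S|+\#\{\text{children of members of }S\}\ge0\qquad\text{for }|S|\le4\lambda n .
\]
It holds for $W=\emptyset$ by (P2), and removing a vertex from $W$ preserves it.

If $|W|\le n/4$ and a copy $x$ has fewer than four children, then we can give $x$ a new child. To see this, call $S$ tight if $|S|\le4\lambda n$ and $g(S)=0$. A set with $|S|\ge2\lambda n$ has $|\Gamma(S)|\ge(0.4-\lambda)n$ by (P1), so it is not tight. Since $g$ is submodular, unions of tight sets are therefore tight. Let $S^*$ be the union of the tight sets not containing $x$. As $g(S^*\cup\{x\})\ge0$, there is a vertex in $\Gamma(\{x\})\setminus(W\cup\Gamma(S^*))$. Making it a child of $x$ preserves the invariant.

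Below, no copy receives more than four children. We use at most $n/10$ vertices permanently and at most $0.12n$ further vertices at any one time. So this step is always available.

\medskip\noindent\emph{Step 2: linking.}
Let $A,A'$ be disjoint subsets of $W\cup(V\setminus V_1)$ of size $w\le n/100$, where the tails of $A$ and the heads of $A'$ have no children. We can \emph{link} $A$ to $A'$: there are $w$ disjoint paths from $A$ to $A'$, in some pairing, with $O(w\log(n/w))$ internal vertices in total, all of them new.

Indeed, suppose that $i$ vertices remain on each side. Grow balanced binary trees of order $\lceil n/(100i)\rceil$ directed out of those in $A$ and into those in $A'$. By (P1), an arc goes from an out-tree to an in-tree. Keep the resulting path, which has length $O(\log(n/i))$, and remove the other new vertices from $W$. Summing over $i\le w$ gives the bound.

\medskip\noindent\emph{Step 3: ladders.}
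An \emph{out-ladder} is a rooted binary tree whose \emph{nodes} are vertices of $H$, such that every node $u$ with parent $u'$ has a private extra vertex $y$ for which $uy$ and $u'y$ are arcs. We call $uy$ the \emph{rung} of $u$, and $u'y$ its \emph{alternative}. An \emph{in-ladder} is defined by reversing all arcs. Ladders can be grown by Step 1: for an out-ladder, take $y$ as a child of $(u')^+$ and then $u$ as a child of $y^-$.

Let $uv$ be an arc from a node of an out-ladder with root $x$ to a node of a disjoint in-ladder with root $z$. To \emph{switch along $uv$} is to add $uv$ and to replace the rung by the alternative at every non-root node on the two root paths. This gives $x$ an outgoing arc and $z$ an incoming arc, and changes no other degree.

\medskip\noindent\emph{Step 4: reducing the number of paths.}
An \emph{$(O,I)$-system} is a family of disjoint paths whose first vertices form $O$ and whose last vertices form $I$. Suppose that $|O|=|I|=N$ with $n^{1/3}<N\le1.2\rho n$, and that the heads of $O$ and the tails of $I$ have no children. We construct a set $A$ of $O(N\log^2(n/N))$ new vertices, and sets $O',I'\subseteq A$ of a common size in $[N/2,0.8N]$, such that:
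\begin{quote}
for every $(O,I)$-system avoiding $A$, there is an $(O',I')$-system covering exactly its vertices together with $A$.
\end{quote}
The heads of $O'$ and the tails of $I'$ will have no children.

Put $s=\lceil N/100\rceil$, $m=\lceil2N/3\rceil$, $w=\lceil N/10\rceil$ and $q=\lfloor n/(200N)\rfloor$. Take four sets $O^*,Z,X,I^*$ of $2N$ spare vertices, and consider the three \emph{blocks}
\[
(O^*,Z),\qquad(X,Z),\qquad(X,I^*).
\]
For each block separately, grow a balanced out-ladder with $q$ nodes at each vertex of its first set, and such an in-ladder at each vertex of its second set. This uses at most $24Nq\le0.12n$ vertices.

In each block, sample $10^6N$ arcs independently and uniformly among those from out-ladder nodes to in-ladder nodes. Each sampled arc defines a \emph{virtual edge} between the two roots. By (P1), one sample joins two given $s$-sets of roots with probability at least $(s/2N)^2/4\ge1/160000$. Since $2^{4N}e^{-6N}<1$, we can make all three virtual graphs $s$-joined. Apply Lemma \ref{lem:clean} to the first and third blocks, shrinking the sets to $|X|=|Z|=N$ and $|O^*|=|I^*|=m$. Keep only the root paths leading to sampled arcs between surviving roots, with their extra vertices. There remain $O(N\log(n/N))$ rungs.

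In each block, list the out-ladder rungs by increasing depth, followed by the in-ladder rungs by decreasing depth. Cut each of the three lists into consecutive \emph{batches} of $w$ rungs, with the last batch possibly smaller. We now build $w$ disjoint paths, called \emph{wires}, that contain all the rungs. Start them at a set $W_0$ of $w$ spare vertices. For each batch in order, block by block, link the required number of current wire ends to the initial vertices of its rungs, and extend those wires along the rungs. Then link the wire ends to a set $W_1$ of $w$ spare vertices.

Finally, link $I$ to $X$ and $Z$ to $O$. Let $A$ consist of all vertices retained in this step, and put $O'=O^*\cup W_0$ and $I'=I^*\cup W_1$. There are $O(\log(n/N))$ batches, so $|A|$ is as claimed.

An $(O,I)$-system extends to a $(Z,X)$-system. Divide its paths into two layers of almost equal size. Let $Z_i$ and $X_i$ be the sets of first and last vertices in layer $i$, and put $X_0=O^*$ and $Z_3=I^*$. Among the virtual edges of the second block, allow only those from $X_1$ to $Z_2$. Lemma \ref{lem:layers} with $R=2$ gives a perfect matching of virtual edges. In the union of the system, the wires and the vertices of $O^*\cup I^*$, switch along the corresponding sampled arcs. Each ladder is used at most once. Now all in-degrees and out-degrees are one, except that $O'$ has no incoming arcs and $I'$ has no outgoing arcs.

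It remains to exclude cycles. Order the vertices as follows: $O'$, the batches of the first block, layer 1, the batches of the second block, layer 2, the batches of the third block, the interiors of the paths leading to $W_1$, and $I'$. For each batch, put first the interiors of the linking paths leading to it, then the initial vertices of its rungs, and then their terminal vertices. Order each path along its direction. By the way the rungs were listed, every arc we use goes forward. So we have the required $(O',I')$-system.

\medskip\noindent\emph{Step 5: closing the cycle.}
Starting from $(O_0,I_0)$, repeat Step 4 until we reach sets $O,I$ of size $N$ with $2\le N\le n^{1/3}$.

A \emph{switch} consists of disjoint arcs $x_0y_0,\dots,x_ty_t$, with $t$ odd, such that all $x_iy_{i+1}$ are arcs too, with indices modulo $t+1$. To find one with $t=O(\log n)$, take a spare vertex $x_0$ and a child $y_0$ of $x_0^+$. Choose $h$ with $\lambda n\le2^h<2\lambda n$. Grow a complete out-ladder of depth $h$ at $x_0$ and a complete in-ladder of depth $h+1$ at $y_0$. Join two of their leaves by (P1), and prune. Here $t=2h+1$.

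Link $y_i$ to $x_{i+1}$ for $1\le i<t$. With the arcs $x_iy_i$, the switch is covered by a path from $x_0$ to $y_0$ and a path from $x_1$ to $y_t$. With the arcs $x_iy_{i+1}$, since $t$ is odd, it is covered by a path from $x_0$ to $y_t$ and a path from $x_1$ to $y_0$.

Build $N-1$ switches, and use Step 2 to form $N$ disjoint paths from $I$ to $O$. The first traverses the $x_1$--$y_t$ path of every switch, and each of the others traverses the arc $x_0y_0$ of its own switch. This uses $O(N\log^2n)$ vertices. Together with any $(O,I)$-system, every setting of the switches gives a union of disjoint cycles. Choose a setting with the fewest cycles. The two paths of each switch lie on the same cycle, since otherwise changing that switch would merge two cycles. The first path connects all the switches, and every cycle meets a switch. So there is only one cycle.

\medskip\noindent\emph{Step 6: covering the rest.}
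The sizes in Step 4 decrease geometrically. Hence Steps 4 and 5 use $O(\rho\log^2(1/\rho)n+n^{1/3}\log^2n)\le n/10$ vertices. Divide the unused vertices outside $O_0\cup I_0$ into $R=\lceil4/\rho\rceil$ almost equal layers. Regard $O_0$ as layer $0$ and $I_0$ as layer $R+1$, and keep only the arcs from a layer to a later one. By (P1) and (P2), Lemma \ref{lem:layers} applies with $s=\lceil\lambda n\rceil$. Its perfect matching is an $(O_0,I_0)$-system covering all unused vertices. Steps 4 and 5 turn this system into a Hamilton cycle.
\end{proof}

\section{Identifying the completion number when $np$ is bounded}\label{sec:sparse}

In this section $d\le K$, where $K\ge1$ is fixed, and constants may depend on $K$. Put $\gamma=e^{-2K}/2$. By Chernoff's bound, $B$ has at least $\gamma n$ isolated tails, except with probability $e^{-\Omega(n)}$.

For $U\subseteq[n]$, let $\beta(U)$ be the cyclomatic number of $D[U]$ viewed as an undirected multigraph. That is, $\beta(U)$ is the number of arcs, minus $|U|$, plus the number of components. The constant $\delta>0$ is chosen below.

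\medskip\noindent\textbf{Procedure A.} Abort if fewer than $\gamma n$ tails are isolated. Otherwise start with $U=\emptyset$ and repeat the following round.
\begin{enumerate}
\item For each set of $\beta(U)$ arcs of $D[U]$ whose removal leaves an undirected forest on $U$, remove these edges from $B$ and find a maximum matching. Let $M$ be the largest matching found.
\item If $M$ contains no cycle, return $M$.
\item Otherwise add the vertices of one cycle of $M$ to $U$. Abort if now $|U|>\delta n$.
\end{enumerate}
All ties in the first step are broken using only the names of the tails and heads in $B$.

The arcs of any linear forest inside $U$ extend to a spanning forest of $D[U]$. So $M$ is at least as large as every linear forest, and a returned $M$ is a largest one. Since $D$ is not Hamiltonian, joining the paths of $M$ cyclically gives a minimum completing set. Also, $M$ has no cycle inside $U$. So each added cycle has a new vertex, and after $j$ enlargements $\beta(U)\ge j$.

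The following lemma is the main point of the analysis.

\begin{lemma}\label{lem:growth}
Condition on any $B$ with at least $\gamma n$ isolated tails. For $j,s\ge1$, the probability that $U$ is enlarged a $j$th time and then has size $s$ is at most $\binom{s-1}{j-1}(1-\gamma)^s$.
\end{lemma}

\begin{proof}
Let $\tau$ be the restriction of $\sigma$ to $\sigma^{-1}(U)$. Together with $B$ it determines $D[U]$, and hence the matching $M=M(\tau)$. This defines $M(\tau)$ for every partial bijection $\tau$ from heads to tails, with $U$ its image.

From a tail $u\notin U$, follow $M(\tau)$ and $\tau$ alternately. We either stop at an unmatched tail or reach a head $\varphi(u)$ outside the domain of $\tau$. If a cycle of $M(\tau)$ has vertices $u_1,\dots,u_\ell$ outside $U$, in this cyclic order, then
\[
\sigma(\varphi(u_i))=u_{i+1}\qquad(i\bmod\ell).
\]
Call an extension of $\tau$ by $\ell$ pairs of this form \emph{admissible}. It is determined by the sequence $u_1,\dots,u_\ell$ of non-isolated tails.

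Consider chains of admissible extensions starting from the empty map. The set of chains depends only on $B$, and their images never contain an isolated tail. If $N=n-|U|$ and $z\ge\gamma n$ tails are isolated, there are at most $(N-z)_\ell$ admissible extensions by $\ell$ pairs. Given $\sigma\supseteq\tau$, each is contained in $\sigma$ with probability $1/(N)_\ell$. Moreover,
\[
(N-z)_\ell/(N)_\ell\le(1-\gamma)^\ell .
\]
Thus the expected number of chains contained in $\sigma$ with given increments $\ell_1+\dots+\ell_j=s$ is at most $(1-\gamma)^s$. The procedure follows such a chain, and there are $\binom{s-1}{j-1}$ choices of increments.
\end{proof}

The binomial factor is harmless because small sets span few independent cycles. The next lemma is proved in Appendix \ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
For all $\eta\in(0,1)$ and $A>1$ there are $\delta,C>0$ such that the following holds for every $b\ge1$. With probability at least $1-CA^{-b}$, no union $U$ of vertex sets of cycles of $D$ satisfies $|U|\le\delta n$ and $\beta(U)=b>\eta|U|$.
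\end{lemma}

Choose $\eta\in(0,1)$ so that $\sum_{i\le\eta s}\binom{2s}{i}\le e^{\gamma s/4}$ for all $s$. Take $\delta$ from Lemma \ref{lem:sparse} with $A=2^{2+1/\eta}$.

\begin{lemma}\label{lem:A}
Procedure A has polynomial expected running time and aborts with probability $O(e^{-cn})$ for some $c>0$. With high probability, every path of the returned forest has fewer than $\log^2n$ vertices.
\end{lemma}

\begin{proof}
Let $U$ be the set at the start of the last round, and put $s=|U|\le\delta n$ and $b=\beta(U)$. There are at most $n+1$ rounds, and each examines at most $\binom{s+b}{b}$ sets of arcs.

If $b>\eta s$, this number is at most $2^{(1+1/\eta)b}$. By Lemma \ref{lem:sparse}, this case contributes $O(1)$ to its expectation. If $b\le\eta s$, the number is at most $e^{\gamma s/4}$, and there were at most $\eta s$ enlargements. For a given $s$, this has probability at most $e^{-3\gamma s/4}$ by Lemma \ref{lem:growth}. So this case also contributes $O(1)$.

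Suppose that the procedure aborts after the $j$th enlargement, at size $s>\delta n$. The case $j-1\le\eta s$ has probability at most $\sum_{s>\delta n}e^{-3\gamma s/4}$. Otherwise the previous set $U$ has $\beta(U)\ge j-1>\eta\delta n\ge\eta|U|$. This has exponentially small probability by Lemma \ref{lem:sparse}.

The same estimates show that with high probability the procedure returns with $|U|\le\log n$. The expected number of chains of total size at most $\log n$ contained in $\sigma$ is $O(n)$. Fix one, ending in $\tau$, and condition on $\sigma\supseteq\tau$. Counting as in Lemma \ref{lem:growth}, the probability that a path of $M(\tau)$ has at least $t$ vertices outside $U$ is at most $n(1-\gamma)^{t-2}$. Take $t=\lceil\log^2n-\log n\rceil$.
\end{proof}

\section{Identifying the completion number when $np$ is large}\label{sec:dense}

Put $\alpha=10^{-3}$. Take $\varepsilon$ small enough for Theorem \ref{thm:ham}, and for Lemma \ref{lem:split} with the single proportion $1/20$. In this section $d\ge d_0$, where $d_0$ is a sufficiently large absolute constant. Set $\theta=10^{-4}$ and $r_0=\lceil\theta n/d\rceil$.

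We colour the vertices of $B$ by a variant of the strong core process of \cite{AF,AA}. Call a vertex \emph{heavy} if its degree exceeds $2d$. Let $A_p$ be the biadjacency matrix of $B$ with $p$ subtracted from every entry.
\begin{enumerate}
\item Trying sets in order of size, find a smallest $X\subseteq V(B)$ such that deleting the rows and columns of $X$ and of the heavy vertices from $A_p$ leaves a matrix of operator norm at most $\varepsilon d/15$.
\item Colour $X$ and the heavy vertices red. At any time, call a vertex \emph{black} if neither it nor any of its neighbours is red. While some non-red vertex has fewer than $d/20$ black neighbours, colour it red.
\item Abort if the number $r$ of red vertices is at least $r_0$.
\end{enumerate}
The colouring depends on $B$ only. If it does not abort, then $r<\theta n/d$.

An arc $uv$ is \emph{red} if $u^+$ or $v^-$ is red. Let $Q$ be a linear forest of red arcs, so $|Q|\le r$. A path of $Q$ from $u$ to $v$, possibly trivial, has a \emph{red start} if $u^-$ is red, and a \emph{red end} if $v^+$ is red. Let $a$, $b$ and $c$ be the numbers of paths with a red end, with a red start, and with both. Define
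\[
\cost(Q)=\begin{cases}c+1&\text{if }a=b=c>0;\\ \max\{a,b\}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:mu}
For any input on which the colouring does not abort, $\mu(D)=\min_Q\cost(Q)$. From a minimizing $Q$ one can find, in polynomial time, a set $F$ of $\mu(D)$ arcs such that $D\cup F$ contains cycles of all lengths in $[n/10,n]$.
\end{lemma}

\begin{proof}
Take a minimum completing set and a Hamilton cycle of the completed digraph. Let $Q$ consist of the red arcs of $D$ on this cycle. Each red end is followed by an added arc and each red start is preceded by one, so $a,b\le\mu(D)$. If $a=b=c=\mu(D)>0$, then the $c$ paths that are red at both ends, together with the added arcs, form the whole cycle. But they have at most $2r<n$ vertices. Hence $\cost(Q)\le\mu(D)$.

Conversely, let $Q$ be given. We join its paths by $\cost(Q)$ arcs so that no red start or red end remains. For this we use some trivial paths with no red copy, called \emph{ports}. If $a=b=c>0$, concatenate the $c$ paths and attach a port at each end. If $a=b=0$, do nothing. Otherwise, by symmetry, suppose that $a\ge b$ and $a>c$. Append the $c$ doubly red paths to one path with only a red end. Append the $b-c$ paths with only a red start to distinct paths with a red end. Append ports to the remaining $a-b$ red ends. This uses $a$ arcs. In all cases, call the set of added arcs $F$.

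We need at most $2r$ ports. We choose them greedily so that each non-red vertex of $B$ has at most $d/40$ neighbours among their copies. Non-red vertices have degree at most $2d$. So at any time at most $400r$ non-red vertices have $d/50$ or more such neighbours, and these exclude at most $800dr<n/10$ candidates. There are at least $n-3r$ candidates, so the choice is possible.

Let $H$ be the digraph whose vertices are the paths of $Q\cup F$, with an arc $PP'$ when $D$ has an arc from the last vertex of $P$ to the first vertex of $P'$. It has $N\ge n-2r-1\ge0.99n$ vertices. Its adjacency matrix is the submatrix of $B$ on the copies not covered by $Q\cup F$. These copies are non-red, and they include every black vertex that is not a copy of a port. So all degrees of $H$ lie in $[d/40,2d]$, and the norm bound gives
\[
\bigl|e_H(S,T)-p|S||T|\bigr|\le\tfrac{\varepsilon d}{30}(|S|+|T|).
\]
Thus $H$ is $(pN,\alpha,\varepsilon)$-uniform. By Lemma \ref{lem:split}, there is a set $Y$ with $0.04N\le|Y|\le0.06N$ in which every vertex has at least $d/1000$ in-neighbours and out-neighbours. For every $Y'\supseteq Y$ we have $d/30\le p|Y'|\le d$. So $H[Y']$ is $(p|Y'|,\alpha,\varepsilon)$-uniform, and it is Hamiltonian by Theorem \ref{thm:ham}.

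The non-trivial paths contain at most $4r+2$ vertices of $D$. Start with $Y'$ consisting of these paths and $Y$, and add the remaining trivial paths one at a time. This gives cycles of all lengths in $[n/10,n]$ in $D\cup F$. In particular, $\mu(D)\le\cost(Q)$.
\end{proof}

To minimize the cost, join two red vertices if the corresponding vertices of $D$ are at distance at most two, ignoring directions. Call the resulting components \emph{clusters}. Red arcs belonging to different clusters are vertex-disjoint. So $Q$ can be chosen independently in each cluster, and $(a,b,c)$ is a sum of contributions from the clusters.

\medskip\noindent\textbf{Procedure B.} Run the colouring. In each cluster $S$, try all
\[
w(S)=\prod_{x\in S}(\deg_B(x)+1)
\]
ways of choosing at most one edge at each vertex, and record the triples $(a,b,c)$ attained by linear forests. Combine the clusters by dynamic programming over the $O(n^3)$ triples to find a minimizing $Q$. Return the set $F$ of Lemma \ref{lem:mu}.

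\begin{lemma}\label{lem:B}
Uniformly in $d\ge d_0$, Procedure B has polynomial expected running time and aborts with probability $O(e^{-cn})$ for some $c>0$.
\end{lemma}

The proof is in Appendix \ref{app:dense}.

\section{Proof of Theorem \ref{thm:formula}}\label{sec:proof1}

It suffices to prove (i) and (ii) with $\df(B)$ in place of $\df(D)$. Let $M$ be a maximum matching determined by $B$.

Suppose first that $d\le d_0$. Removing one arc from each cycle of $M$ shows that $\mu(D)-\df(B)$ is at most the number of these cycles. Outside an exponentially unlikely event $|M|\le(1-\gamma)n$, so \eqref{eq:cycles} gives (i).

Suppose now that $d>d_0$. By Lemma \ref{lem:B}, we may condition on a $B$ for which the colouring does not abort. Let $Q$ be the set of red arcs of $M$, and let $Y$ be its number of cycles. By \eqref{eq:cycles}, $\E Y\le2r/n=O(1/d)$. Breaking these cycles and applying Lemma \ref{lem:mu} gives $\mu(D)\le\df(B)+Y+1$, which proves (i).

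If $Y=0$, then $\cost(Q)\le\df(B)$ unless $a=b=c>0$. If there is a red head not covered by $Q$, fix one such head $h$ using $B$ only. The path starting at $\sigma(h)$ has a red end only if the tail $\sigma(h)$ is red or is covered by $Q$. This has probability at most $2r/n$. Hence $\mu(D)=\df(B)$ with conditional probability $1-O(1/d)$, which proves (ii).

For (iii), pass to a subsequence along which $d$ converges or tends to infinity. Changing one edge changes $\df(B)$ by at most one. So Theorem \ref{thm:KS} implies that $f$ is continuous, and its conclusion extends to convergent $d$. Isolated tails show that $f(d)\ge e^{-d}>0$. Together with (i), this settles the convergent case.

For large $d$, let $z$ be the larger of the number of isolated tails and the number of isolated heads. If $\df(B)>0$, there are sets $S,T$ on opposite sides, with no edge between them and $|S|+|T|=n+\df(B)$. Say $|T|>n/2$. Then $|N(S)|<n/2$ and $\df(B)\le|S|-|N(S)|$. Deleting from $S$ all vertices of its minimal non-Hall subsets leaves a set that can be matched. Therefore $z\le\df(B)\le z+Z$, where $Z$ counts the vertices in minimal non-Hall sets of sizes $2\le s\le n/2+1$.

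Such a set has $s-1$ neighbours, each adjacent to at least two of its elements. Thus
\[
\E Z\le2\sum_s s\binom ns\binom n{s-1}\left(\binom s2p^2\right)^{s-1}(1-p)^{s(n-s+1)}
\le2n\sum_se^{2s}d^{2s-2}e^{-ps(n-s+1)}=O(nd^4e^{-3d/2}).
\]
For fixed large $d$, this gives $f(d)=e^{-d}+O(d^4e^{-3d/2})$. If $d\to\infty$ and $ne^{-d}\to\infty$, then with high probability $z=(1+o(1))ne^{-d}$ and $Z=o(ne^{-d})$. Part (iii) follows. \qed

\section{Proof of Theorems \ref{thm:pan}, \ref{thm:alg} and \ref{thm:errorless}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm:pan}]
By passing to subsequences, we may assume that $d\to\infty$ or that $d$ is bounded.

Suppose that $d\to\infty$. By Lemmas \ref{lem:mu} and \ref{lem:B}, it is enough to find cycles of all lengths $2\le\ell\le n/10$ in $D$ itself. We use two chords of a long path, as in \cite{AKL}. The digraph $D$ contains the union of three independent copies of $D(n,p/3)$. By Lemma \ref{lem:path}, with high probability the first has a path $v_1v_2\cdots$ on at least $0.9n$ vertices.

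Each integer $g\in[0.3n,0.5n]$ equals $j-i$ for at least $0.1n$ pairs with $i\in[0.1n,0.4n]$ and $j\in[0.5n,0.8n]$. So with high probability the second copy contains such an arc $v_iv_j$ for at least $0.1n$ values of $g$. Fix one arc for each of these values. Any of the arcs $v_{j+\ell-2-h}v_{i-h}$ with $0\le h\le\ell-2$ then closes a cycle of length $\ell$, and these arcs are distinct for distinct $(g,h)$. The third copy misses all of them with probability at most $e^{-(\ell-1)d/30}$. The sum over $\ell\ge2$ is $o(1)$.

Suppose now that $d$ is bounded. By a standard second moment computation, with high probability the loopless digraph has $\Omega(n)$ isolated vertices and $\Omega(n)$ components consisting of two arcs $ux,uy$. By Lemma \ref{lem:A}, it has a minimum path cover whose paths have fewer than $\log^2n$ vertices. Each component of the second kind is covered by a path $ux$, say, and a trivial path $y$. Any cyclic arrangement of all the paths becomes a Hamilton cycle after adding $\mu(D)$ arcs. Number its positions by $\mathbb Z_n$. Placing $u,x,y$ at positions $i,i+1,j$ creates a chord from $i$ to $j$.

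We specify $O(\sqrt n)$ chords with disjoint triples of positions, following Bondy's idea of binary shortcuts \cite{Bo}. Choose $m=2^t\in[\sqrt n,2\sqrt n)$. Inside an interval $J$ of at most $2m$ positions, place chords with disjoint spans that skip $1,2,\dots,2^{t-1}$ positions. For each multiple $L$ of $m$ with $20m\le L<n$, place a backward chord closing an interval of $L$ positions that contains $J$. There are more than $18m$ choices, and each of the fewer than $2m$ earlier chords excludes at most nine. Then, for each $2\le L<20m$, place a backward chord closing any available interval of $L$ positions. A cycle containing $J$ can be shortened by any amount less than $m$. So all lengths from $2$ to $n$ occur.

The unoccupied positions form $O(\sqrt n)$ intervals. Fill them in turn with the remaining non-trivial paths, moving on whenever the next path does not fit. This wastes $O(\sqrt n\log^2n)$ positions, which is fewer than the number of isolated vertices. So all these paths fit, and the trivial paths fill the gaps.
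\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:errorless}]
Run Procedure A with $K=d_0$ if $np\le d_0$, and Procedure B otherwise. Both are correct whenever they return. Lemmas \ref{lem:A} and \ref{lem:B} give the bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Run the algorithm of Theorem \ref{thm:errorless}, and suppose that it aborts. For $0\le t\le n$, let $D_t$ be obtained from $D$ by adding $t$ independent vertices, each joined in both directions to all of $[n]$. The least $t$ for which $D_t$ is Hamiltonian is $\mu(D)$. Deleting arcs one at a time while preserving Hamiltonicity finds a Hamilton cycle of $D_t$, and hence $F$. By Theorem \ref{thm:KKN}, all this takes time $2^{o(n)}$. It is needed with probability at most $Ce^{-cn}$, so it adds $O(1)$ to the expected running time.
\end{proof}

\section{Concluding remarks}

If the classical $2^nn^{O(1)}$ dynamic programme replaces Theorem \ref{thm:KKN} in the last proof, the running time $T$ satisfies $\E T^{c'}\le n^{O(1)}$ for an absolute $c'>0$. So the problem is polynomial on average in Levin's sense, at every density, without \cite{KKN}. It would be interesting to reach $c'=1$ in this way. Note also that Procedure B returns a completing set but does not exhibit the Hamilton cycle.

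We have not proved the undirected analogue of Theorem \ref{thm:alg}. The natural relaxation there is a largest subgraph of maximum degree two, in which the two edges at a vertex compete for the same capacity. Thus the independence behind Lemma \ref{lem:growth} is lost. The same question can be asked for the longest cycle, whose scaling limit in $G(n,d/n)$ was recently established for all $d$ by Bai, Wu and Yan \cite{BWY}.

\appendix

\section{Proof of Lemma \ref{lem:sparse}}\label{app:sparse}

Suppose that such a set $U$ exists, and put $s=|U|<b/\eta$. Either $D[U]$ has at least $b/2$ components, or it has at least $s+b/2$ arcs.

In the first case, $D$ has at least $b/2$ disjoint cycles of total length less than $b/\eta$. At least $j=\lceil b/4\rceil$ of them have length at most $4/\eta$. This has probability at most $\Lambda^j/j!$, where $\Lambda=\sum_{\ell\le4/\eta}K^\ell$, and this is $O(A^{-b})$.

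In the second case, put $x=\lceil b/2\rceil$. The probability is at most
\[
\sum_{s\le\min\{b/\eta,\delta n\}}\binom ns\binom{s^2}{s+x}p^{s+x}
\le\sum_{s\le b/\eta}(e^2K)^s(eK\delta)^x
\le\frac b\eta\Bigl((e^2K)^{1/\eta}\sqrt{eK\delta}\Bigr)^b .
\]
This is $O(A^{-b})$ when $\delta$ is small. \qed

\section{Proof of Lemma \ref{lem:B}}\label{app:dense}

\emph{The set $X$.} Let $\eta\le1/2$ be small in terms of $\varepsilon$, and put $\zeta=\eta^2$. Let $\mathcal G$ be the event that
\[
\bigl|e(S,T)-p|S||T|\bigr|\le\tfrac12\eta d(|S|+|T|)
\]
for all sets $S$ of tails and $T$ of heads with $|S|+|T|\ge\zeta n$. By Chernoff's bound, $\mathcal G$ fails with probability at most $4^ne^{-\Omega(dn)}\le e^{-10n}$.

Call $Z\subseteq V(B)$ \emph{dense} if it spans at least $\eta d|Z|$ edges. Let $X_0$ be a largest dense set of size at most $\zeta n$, possibly empty. On $\mathcal G$, no dense set has size in $(\zeta n,2\zeta n]$. A disjoint union of dense sets is dense, so $B-X_0$ has no non-empty dense set of size at most $\zeta n$. Consequently, all $S,T$ avoiding $X_0$ and the heavy vertices satisfy
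\[
\bigl|e(S,T)-p|S||T|\bigr|\le\min\bigl\{\eta d(|S|+|T|),\,2d|S|,\,2d|T|\bigr\}\le2\sqrt\eta\,d\sqrt{|S||T|}.
\]
Let $A'$ be the corresponding submatrix of $A_p$. Lemma \ref{lem:BL}, applied to $\left(\begin{smallmatrix}0&A'\\A'^T&0\end{smallmatrix}\right)$ with $\Delta=3d$, gives $\|A'\|=O(\sqrt\eta\log(1/\eta))\,d\le\varepsilon d/15$. So $|X|\le|X_0|$ on $\mathcal G$.

For $1\le j=yn\le\zeta n$, a union bound gives
\[
\pr(|X_0|=j)\le\binom{2n}j\Bigl(\frac{ey}{4\eta}\Bigr)^{\eta dj}\le\bigl((2e/y)\,y^{\eta d/2}\bigr)^j .
\]
Since $y\le1/e$ and $d$ is large, it follows that
\begin{equation}\label{eq:X}
\pr(|X_0|=j)\,(2en/j)^j(3d)^{100j}\le e^{-\eta dj/4}.
\end{equation}
On $\mathcal G$, the search for $X$ examines one set if $X_0=\emptyset$, and at most $(2en/j)^j$ sets if $|X_0|=j$. It never examines more than $4^n$ sets. So its expected time is polynomial.

\medskip\noindent\emph{Rare sets.} For $S\subseteq V(B)$ with $|S|=s$, put $\xi(S)=\sum_{x\in S}\max\{0,\deg_B(x)-1.5d\}$. Call $S$ \emph{rare} if $\xi(S)>ds/100$ or $|N(S)|\le ds/5$. Note that
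\begin{equation}\label{eq:w}
w(S)\le(2d)^se^{\xi(S)/(2d)} .
\end{equation}

Order the red vertices by the time of their colouring. Let $S$ be a cluster or an initial segment of this order. We claim that $S$ is rare if $s\ge100|X|$. Charge each vertex of $N(S)\setminus S$ to its earliest neighbour $x\in S$. If $x$ is neither heavy nor in $X$, the vertices charged to it were black just before $x$ was coloured, so there are fewer than $d/20$ of them. The heavy vertices of $S$ have total degree at most $4\xi(S)$. Thus
\[
|N(S)|\le s+ds/20+2d|X|+4\xi(S).
\]
If $\xi(S)\le ds/100$, this is at most $ds/5$, proving the claim.

Now fix any set $S$ with $1\le s\le r_0$, and condition on the presence of a fixed set of at most $2s$ arcs. Without the conditioning, each vertex $x$ satisfies
\[
\E e^{\xi(\{x\})/2}\le1+\exp\bigl(d(e^{1/2}-1.75)\bigr)\le2 .
\]
Degrees on one side of $B$ are independent, and adding the fixed arcs raises $\xi(S)$ by at most $4s$. So the Cauchy--Schwarz inequality gives $\E e^{\xi(S)/4}\le(2e)^s$ under the conditioning.

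Some $\lceil s/2\rceil$ vertices of $S$ lie on one side. Since $p(s-1)\le\theta$, their number of neighbours dominates a binomial variable of mean at least $0.45ds$. Therefore, using \eqref{eq:w} and Cauchy--Schwarz for the second bound,
\begin{equation}\label{eq:rare}
\begin{gathered}
\pr(S\text{ is rare})\le(2e)^se^{-ds/400}+e^{-ds/20}\le e^{-ds/500},\\
\E\bigl(w(S)\mathbf 1_{S\text{ is rare}}\bigr)\le(6d)^se^{-ds/1000}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Aborting.} If the colouring aborts, then either $|X|>r_0/100$ or the first $r_0$ red vertices form a rare set. By \eqref{eq:X} and \eqref{eq:rare}, this has probability at most
\[
e^{-10n}+2e^{-\eta dr_0/400}+(2ed/\theta)^{r_0}e^{-dr_0/500}.
\]
As $dr_0\ge\theta n$ and $d$ is large, this is $O(e^{-cn})$.

\medskip\noindent\emph{The clusters.} A cluster of size $s$ consists of copies of vertices of an oriented tree in $D$ with $t\le2s$ vertices. The expected number of such trees with $t$ vertices is at most $\binom nt t^{t-2}(2p)^{t-1}\le n(2ed)^t$, and each gives at most $4^t$ sets of copies. Conditioning on the arcs of the tree and using \eqref{eq:rare}, the expected sum of $w(S)$ over the rare clusters that the procedure examines is at most
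\[
\sum_{s\ge1}2n(8ed)^{2s}(6d)^se^{-ds/1000}=O(n).
\]
A cluster that is not rare has $s<100|X|$, and $w(S)\le(3d)^s$ by \eqref{eq:w}. On $\mathcal G$, this is at most $(3d)^{100|X_0|}$, which has bounded expectation by \eqref{eq:X}. Outside $\mathcal G$ it is at most $e^n$, because $s<\theta n/d$. There are at most $n$ clusters, and all other steps take polynomial time. \qed

\end{document}
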